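\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem*{es}{Example}
\newtheorem*{costr}{Construction}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wt}{\mathring{\Delta}}
\newcommand{\grav}{\mathit{grav}}
\newcommand{\Com}{\mathit{Com}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\inp}{in}


\begin{document}

\title[A short proof of Koszul duality between Grav and Hycom]{A short proof of chain level Koszul duality between the Gravity and Hypercommutative operads}
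\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mb$ be the operad of stable pointed curves of genus zero, and let $\grav$ be the chain model of the Gravity operad given by unbased cacti. Rossi and Salvatore proved that the Koszul dual of $\grav$ is, up to suspension, an operad of dual cells of $\Mb$, and that the latter is weakly equivalent to the singular chains $C_*(\Mb;\Z)$. We give a simpler, self-contained proof. Cutting a curve along the critical level sets of a logarithmic potential defines a weak equivalence from a thickening of $\Mb$ to an operad of finite posets. The duality is then read off from these posets. No Boardman--Vogt resolution is needed, and no incidence signs have to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli spaces $\Mb_{0,n+1}$ of stable pointed curves of genus zero form a topological operad $\Mb$, in which two curves are composed by joining two marked points into a node. Its homology is the Hypercommutative operad. The shifted homology of the open parts $\M_{0,n+1}$ is an operad as well, the Gravity operad \cite{Getzler94}, and Getzler \cite{Getzler} showed that the two are Koszul dual.

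Rossi and Salvatore \cite{RS} lifted this duality to chain complexes over $\Z$. On the Gravity side they use an operad $\grav$ of cellular chains on unbased cacti, essentially the model of Ward \cite{Ward}. Write $\mathbf{D}$ for the linear dual of the bar construction and $\Lambda$ for the operadic suspension. Their result is the following.

\begin{thm}[Rossi--Salvatore]\label{thm:main}
Every choice of positive weights on $n$ of the marked points gives a regular CW-decomposition of $\Mb_{0,n+1}$, indexed by trees labelled with cells of unbased cacti. The chain complexes of the dual cells do not depend on the weights, and form an operad $C_*^{dual}(\Mb)$ under grafting of trees. This operad is joined to $C_*(\Mb;\Z)$ by a zig-zag of quasi-isomorphisms of operads, and
\[
\mathbf{D}(\grav)\cong\Lambda^{-2}C_*^{dual}(\Mb).
\]
\end{thm}

In this paper we give a simpler proof of this theorem. As in \cite{RS}, the geometry comes from the potential $u(z)=\sum a_i\log|z-z_i|$ of charges $a_i>0$ placed at the marked points. Its critical level sets are cacti, and the rest of the curve is a union of flat cylinders. The resulting cells move with the weights $a_i$, and the weights change under composition. Our proof rests on three observations.
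\begin{itemize}
\item \emph{The cells can be built directly on the compactification.} A cactus, written as a loop in a torus, is a rule for gluing cylinders. A cylinder of height zero composes two cacti, and one of infinite height is a node. A single convergence argument covers all these degenerations.
\item \emph{The weights need not be chosen.} They range over an operad $\Wt$ of open simplices. Although a cell depends on the weights, its label does not, so the labels define a map of operads from $\Mb\times\Wt$ to an operad $P$ of finite posets. This map is a weak equivalence by a theorem of McCord.
\item \emph{The signs need not be computed.} Knowing $\mathbf{D}(\grav)$ up to signs is enough to map it to the chains on $P$ by iterated cones. The map respects compositions because a cone has no cycles in top degree.
\end{itemize}

\subsection{Earlier work}
The cells and the operad of dual cells are those of \cite{RS}. The proof given there starts from Salvatore's model of $\M_{0,n+1}$ by black and white trees \cite{Salvatore}. It compares that model with a quotient space of nested cacti, extends the comparison to the boundary, and makes the nested cacti into a cellular operad. Finally it removes the weights through an isomorphism of Boardman--Vogt resolutions. We use none of these results.

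Several of our tools have a history. Cell decompositions by flat cylinders go back to Giddings and Wolpert \cite{GW}. The relation of the potential to cacti is developed in \cite{Salvatore}, where it is also suggested that the cells should form a fibrewise operad over $\Wt$. For level sets of polynomials see Dougherty and McCammond \cite{DM}. Cacti are due to McClure and Smith \cite{MS} and to Voronov \cite{Voronov}; we describe them as loops, following \cite{Salvatore2}. Comparing a topological operad with an operad of posets is an idea of Berger \cite{Berger}. The treatment of signs adapts the classical proof that the incidence numbers of a regular CW-complex are determined by its face poset \cite[Chapter IX]{Massey}.

\subsection{Summary of the paper}
Section \ref{sec:cacti} recalls cacti and defines the operad $P$. Section \ref{sec:cells} constructs the CW-decompositions (Theorem \ref{thm:cells}). In Section \ref{sec:model} we show that the dual cells are a chain model for $\Mb$ (Theorem \ref{thm:model}), and in Section \ref{sec:koszul} we prove the duality (Theorem \ref{thm:koszul}). Together these three statements give Theorem \ref{thm:main}.

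\section{Operads and cacti}\label{sec:cacti}

This section contains the combinatorics. Chains have integer coefficients and $S^1=\R/\Z$. Apart from the identity, the operations of an operad are indexed by finite sets with at least two elements. A partial composition $\circ_i$, with $i\in J$, takes operations indexed by $J$ and $K$ to one indexed by $I=(J-\{i\})\sqcup K$.

Let $\Wt(I)$ be the open simplex of \textbf{weights} $a\in\R_{>0}^I$ with $\sum a_i=1$. These spaces form an operad \cite{AK}: the coordinates of $a\circ_i b$ are $a_j$ for $j\in J-\{i\}$ and $a_ib_k$ for $k\in K$.

\subsection{The space of cacti}

\begin{defn}
A \textbf{word} on $I$ is a cyclic sequence of elements of $I$ in which every letter occurs, adjacent letters differ, and there is no subsequence $i,j,i,j$ with $i\neq j$. The dimension $\dim c$ of a word $c$ is its length minus $|I|$. A \textbf{cactus} with word $c$ and weights $a\in\Wt(I)$ is a subdivision of $S^1$ into arcs, labelled in cyclic order by $c$, such that the arcs labelled $i$ have total length $a_i$.
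\end{defn}

Every word has a letter that occurs only once: if there are repeated letters, look inside a shortest gap between two equal ones. In particular no nontrivial rotation preserves a cactus. Deleting such a letter, and merging its neighbours if they agree, shows by induction that
\begin{equation}\label{eq:bound}
\dim c\leq |I|-2.
\end{equation}

Let $\Cc_n$ be the space of cacti on $n$ letters with equal weights. The space $\Cc_n/S^1$ of \textbf{unbased cacti} is a regular CW-complex with one cell for each word. If $i$ occurs $m_i$ times in $c$, the closed cell is $\overline{c}=\prod_i\Delta^{m_i-1}$. Its coordinates are the lengths of the arcs divided by the corresponding weights, so it also parametrizes cacti with any other weights. Faces are obtained by deleting occurrences of repeated letters. The closed cell is embedded because each $j\neq i$ is confined to one gap between consecutive occurrences of $i$; thus an arc labelled $i$ is recognized, in any face, from the letter that follows it.

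\subsection{Composition of cacti}

\begin{defn}
A \textbf{framing} of a cactus with weights $a$ is a loop $\gamma=(\gamma_i)\colon S^1\to(S^1)^I$ such that $\gamma_i$ increases with speed $1/a_i$ on the arcs labelled $i$ and is constant on the other arcs. The loop determines the cactus, and we call it a \textbf{framed cactus}. The source of $\gamma$ is its \textbf{output circle}, and the factors of the target are its \textbf{input circles}.
\end{defn}

Each $\gamma_i$ is monotone of degree one, and the cactus determines it up to an additive constant. Framed cacti $\gamma$ on $J$ and $\delta$ on $K$ are composed as maps:
\[
(\gamma\circ_i\delta)_j=\gamma_j\quad(j\in J-\{i\}),\qquad
(\gamma\circ_i\delta)_k=\delta_k\circ\gamma_i\quad(k\in K).
\]
This operation is associative, and continuous for uniform convergence.

Let $c$ be a word on $I$. Form $c/K$ by replacing the letters of $K$ with $i$, and $c|K$ by deleting the letters outside $K$; in both cases merge equal adjacent letters. Given words $c_1$ on $J$ and $c_2$ on $K$, we say that $c$ is an \textbf{insertion} of $c_2$ in $c_1$ if $c/K=c_1$ and $c|K=c_2$.

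\begin{lem}\label{lem:comp}
Let $\gamma$ and $\delta$ range over the framed cacti with words $c_1,c_2$ and weights $a,b$. The composites $\gamma\circ_i\delta$ are exactly the framed cacti with weights $a\circ_ib$ whose word $c$ is an insertion of $c_2$ in $c_1$. For such a word
\[
\dim c\leq\dim c_1+\dim c_2+1.
\]
The composite and the set $K$ determine $\gamma$ and $\delta$, up to rotating the $i$-th input circle of $\gamma$ and the output circle of $\delta$ by the same angle.
\end{lem}

\begin{proof}
The arcs of $\gamma\circ_i\delta$ are obtained by subdividing the arcs of $\gamma$ labelled $i$ according to $\delta$. Hence $c/K=c_1$ and $c|K=c_2$, and a forbidden subsequence in $c$ would give one in $c_1$ or $c_2$. Each endpoint of an arc of $\delta$ creates at most one new endpoint. So the length of $c$ is at most the sum of the lengths of $c_1$ and $c_2$, which is the inequality.

Conversely, let $\eta$ be a framed cactus whose word is an insertion. Relabel by $i$ its arcs with labels in $K$. Frame the resulting cactus by $\gamma_j=\eta_j$ for $j\neq i$ and by any choice of $\gamma_i$. For $k\in K$ the map $\eta_k$ is constant on the fibres of $\gamma_i$, so $\eta_k=\delta_k\circ\gamma_i$ for a unique $\delta_k$. Then $\delta$ is a framed cactus with word $c|K$. The only freedom was the additive constant in $\gamma_i$.
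\end{proof}

\subsection{The Gravity operad}
We recall the operad that appears in the theorem \cite{Ward}, \cite[Paragraph 4.3]{RS}. Frame the elements of $\Cc_n$ by requiring $\gamma(0)=0$. Composition, with the arcs rescaled so that the result has equal weights, gives embeddings $\Cc_n\times\Cc_m\to\Cc_{n+m-1}$. These make the cellular chains of the spaces $\Cc_n$ an operad. Its suboperad
\[
\grav(n)=sC_*^{cell}(\Cc_n/S^1)
\]
is embedded by the transfer, which sends a cell to the oriented sum of the top cells of its preimage. By Lemma \ref{lem:comp}, the preimages of $c_1$ and $c_2$ are composed bijectively onto the preimage of the union of the insertions. Thus in $\grav$
\begin{equation}\label{eq:grav}
dc=\sum\pm c',\qquad c_1\circ_ic_2=\sum\pm c.
\end{equation}
The first sum is over the faces of codimension one. The second is over the insertions of dimension $\dim c_1+\dim c_2+1$. We will not need to know the signs.

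\subsection{The poset of nested cacti}
A \textbf{tree} on $I$ is a rooted tree with leaves labelled by $I$, in which each vertex $v$ has one output edge and a set $\inp(v)$ of at least two input edges. We draw the root at the top. The root and the leaves count as edges, and $E(T)$ denotes the set of the remaining, internal, edges. An edge is determined by the set of leaves that it carries.

\begin{defn}
Let $P(I)$ be the set of pairs $\sigma=(T,(c_v))$, where $T$ is a tree on $I$ and $c_v$ is a word on $\inp(v)$ for each vertex $v$. Put
\[
\dim\sigma=2|E(T)|+\sum_v\dim c_v.
\]
We write $\tau\leq\sigma$ if $\tau$ is obtained from $\sigma$ by a sequence of the following moves.
\begin{description}
\item[Move 1] replace a word $c_v$ with a proper face.
\item[Move 2] contract an internal edge, and label the new vertex with an insertion, at that edge, of the lower word in the upper one.
\end{description}
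\end{defn}

By Lemma \ref{lem:comp} every move lowers the dimension, so $P(I)$ is a finite poset. Grafting of trees preserves the order and makes $P$ an operad of posets. The \textbf{codimension}
\[
\cd\sigma=2|I|-4-\dim\sigma=\sum_v\bigl(2|\inp(v)|-4-\dim c_v\bigr)
\]
is additive under grafting, and is nonnegative by \eqref{eq:bound}.

\section{CW-decompositions of $\Mb_{0,n+1}$}\label{sec:cells}

In this section we show that $P(I)$ is the face poset of the moduli space $\Mb(I)$ of stable genus zero curves marked by $p_l$, $l\in I$, and $p_\infty$. We use two standard facts about its topology \cite{Knudsen}: it is a closed manifold of dimension $2|I|-4$, and the cross-ratio of any four marked points extends to a continuous map $\Mb(I)\to\C P^1$. Let $X$ be the product operad
\[
X(I)=\Mb(I)\times\Wt(I).
\]

\subsection{Gluing cylinders}
Let $x=(\Sigma,a)\in X(I)$, and let $Y$ be a component of $\Sigma$. Each marked point is reached from $Y$ through one special point of $Y$, that is, a marked point or a node. Choose a coordinate $z$ on $Y$ in which $p_\infty$ is reached through $\infty$, and let $p_l$ be reached through $z_l$. Put
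\begin{equation}\label{eq:omega}
\omega=\sum_{z_l\neq\infty}a_l\frac{dz}{z-z_l},\qquad
u=\sum_{z_l\neq\infty}a_l\log|z-z_l|.
\end{equation}
The form $\omega$ has simple poles at the special points and is determined by its residues. The potential $u$ satisfies $du=\operatorname{Re}\omega$, and is well defined up to a constant on each component. A \textbf{critical graph} is a connected component of a level set of $u$ that contains a zero of $\omega$. We will rebuild $x$ from its critical graphs.

\begin{defn}
A \textbf{datum} on a tree $T$ consists of a framed cactus $\gamma_v$ on $\inp(v)$ for every vertex $v$, and a number $t_e\in[0,1]$ for every $e\in E(T)$.
\begin{itemize}
\item Its \textbf{type} is the element of $P(I)$ given by the words of the $\gamma_v$.
\item Its \textbf{weights} $a\in\Wt(I)$ are the composite along $T$ of the weights of the $\gamma_v$.
\item It is \textbf{reduced} if all $t_e<1$. Its \textbf{reduction} is obtained by contracting the edges with $t_e=1$ and composing the cacti along them.
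\item Two data are \textbf{equivalent} if they differ by rotations of input and output circles, where the two circles at the ends of an edge with $t_e>0$ must be rotated by the same angle.
\end{itemize}
\end{defn}

Write $a_e$ for the total weight of the leaves carried by an edge $e$. If $e'$ is the output edge of $v$, then the weights of $\gamma_v$ are the ratios $a_e/a_{e'}$, $e\in\inp(v)$. By the last part of Lemma \ref{lem:comp}, two data on the same tree are equivalent if and only if their reductions are.

\begin{costr}
Let $y$ be a reduced datum. Give each leaf the cylinder $S^1\times(-\infty,0]$ and the root the cylinder $S^1\times[0,\infty)$. Give an internal edge the cylinder $S^1\times[\log t_e,0]$ if $t_e>0$. If $t_e=0$, give it two half-infinite cylinders, one descending from its upper vertex and one rising from its lower vertex. On a cylinder of $e$, with coordinates $(\theta,h)$, use the complex coordinate $h+2\pi\sqrt{-1}\,a_e\theta$.

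At a vertex $v$, subdivide the bottom circle of the output cylinder by the arcs of $\gamma_v$. Glue each point $\theta$ of an arc labelled $e$ to the point $\gamma_{v,e}(\theta)$ on the top circle of the cylinder of $e$. Finally add a point at every infinite end, and identify the two points added for an edge with $t_e=0$.

Let $g(y)$ be the resulting marked surface, with the weights of $y$. For an arbitrary datum, define $g$ by first taking the reduction.
\end{costr}

\begin{prop}\label{prop:bij}
The construction $g$ is a bijection from the equivalence classes of reduced data on trees on $I$ to $X(I)$.
\end{prop}

\begin{proof}
The gluings are translations in the complex coordinates. They therefore produce a compact nodal Riemann surface, on which the differentials of these coordinates extend to a meromorphic form with simple poles at the added points. The piece around a vertex is a sphere with holes. Indeed, if a letter occurs once, capping its cylinder with a disc has the same effect on the topology as deleting that letter, and we conclude by induction. So $g(y)$ is a stable curve of genus zero, and comparing residues shows that the form is $\omega$.

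The seam at a vertex is a component of a level set of $u$. It contains a zero of $\omega$ wherever two input cylinders meet, and there are no zeros off the seams. Thus the seams are the critical graphs. It follows that $g(y)$ determines $y$ up to the origin of $\theta$ on each cylinder, which means up to equivalence.

For surjectivity, consider a component $Y$ of a point of $X(I)$. The function $u$ is proper on the complement of the special points, so the level components other than the critical graphs are circles. They sweep out finitely many flat cylinders, with height $u$ and angular form $\operatorname{Im}\omega$. Each end of a cylinder lies on a critical graph or at a special point. Form a graph with a vertex for each critical graph and an edge for each cylinder. It is a tree, because every level circle separates $Y$. Since $u$ has no local maximum, every vertex has an ascending edge, and every maximal ascending path ends at $\infty$. Hence every vertex has exactly one ascending edge.

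Each smooth piece of a critical graph has the ascending cylinder on one side and a descending cylinder on the other. This labels arcs of the bottom circle of the ascending cylinder by the descending cylinders. The vertical segments through these arcs are disjoint, and join a level circle just above the graph to level circles just below it. By the Jordan curve theorem, the arcs with a given label reach the corresponding circle in the same cyclic order, and no pattern $e,e',e,e'$ occurs. There are at least two labels, since otherwise two circles would be glued isometrically and there would be no zero. Merging adjacent arcs with equal labels, we see that the gluing is given by a framed cactus. The cylinder of $e$ has circumference $2\pi a_e$ by the residue theorem. Joining the trees of the components at the nodes gives a reduced datum for our point.
\end{proof}

\subsection{Continuity}
The next statement is the only analytic step of the proof.

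\begin{prop}\label{prop:cont}
Let $y^\nu$ and $y$ be data on the same tree $T$. Suppose that the weights, the numbers $t_e^\nu$ and the loops of $y^\nu$ converge to those of $y$, the loops uniformly. Then $g(y^\nu)\to g(y)$ in $X(I)$.
\end{prop}

\begin{proof}
By compactness of $\Mb(I)$ we may assume that $x^\nu=g(y^\nu)$ converges to some $x$, and we must show that $x=g(y)$. Let $T'$ and $t'_e$ be the tree and the numbers of a reduced datum for $x$.

For each component $Y$ of $x$, choose $i,j\in I$ such that $p_i,p_j,p_\infty$ are reached through three different special points of $Y$. Every stable curve has exactly one component with this property, and we give it the coordinate in which the three points are $0,1,\infty$. The numbers $z_l$ in \eqref{eq:omega} are then cross-ratios, so $z_l^\nu\to z_l$ in $\C P^1$. Consequently $\omega^\nu\to\omega$, uniformly on compact subsets of $Y$ minus its special points. After adjusting constants, $u^\nu\to u$ there as well. We now compare the reduction of $y$ with $x$.

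\begin{description}
\item[The tree] For each vertex $v$ of $T'$ choose a level circle in every adjacent cylinder of $x$, using the same circle for both ends of a finite cylinder. These circles bound a compact region $R_v$ around the critical graph of $v$. They contain no zeros, so they are $C^1$-limits of level circles of $u^\nu$. For large $\nu$ the latter enclose the same marked points, and bound a region $R_v^\nu$ without poles. Since an edge is determined by its leaves, every edge of $T'$ is an edge of $T$. Thus $T'$ is obtained by contracting subtrees $T_v$ of $T$, and $R_v^\nu$ is the part of $x^\nu$ glued along $T_v$.

\item[The heights] All zeros of $\omega$ in $R_v$ have the same potential $u_v$. The zeros of $\omega^\nu$ in $R_v^\nu$ can accumulate only at these, so their potentials tend to $u_v$. Hence $t_e=1$ for the internal edges of $T_v$, and $t_e=t'_e$ for the finite cylinders of $x$. If $t'_e=0$ and $v$ is the upper vertex of $e$, the circle adjacent to $v$ can be chosen arbitrarily far below $u_v$, which forces $t_e=0$. So the reduction of $y$ has tree $T'$ and numbers $t'_e$. Its cactus $\gamma_v$ is the uniform limit of the composites $\gamma_v^\nu$ of the cacti of $y^\nu$ along $T_v$.

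\item[The cacti] The boundary circles of $R_v^\nu$ are parametrized by $\theta$, proportionally to $\operatorname{Im}\omega^\nu$. After passing to a subsequence the points $\theta=0$ converge, and so the parametrizations converge. Their limits single out a reduced datum for $x$, with framed cacti $\gamma'_v$.

Let $\theta$ be interior to an arc of $\gamma'_v$ labelled $e$. The descending gradient line of $u$ that enters $R_v$ at $\theta$ meets no zero, and leaves transversally through the circle of $e$ at $\gamma'_{v,e}(\theta)$. By continuous dependence of solutions of differential equations, the gradient line of $u^\nu$ starting at $\theta$ also meets no zero for large $\nu$, and its exit point tends to $\gamma'_{v,e}(\theta)$. Gradient lines are the vertical lines of the cylinders, so this exit point is $\gamma^\nu_{v,e}(\theta)$. Therefore $\gamma_{v,e}=\gamma'_{v,e}$ on the arcs of $\gamma'_v$ labelled $e$. Both maps are monotone of degree one, and the second makes its whole turn on these arcs, so they agree everywhere.
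\end{description}
The reduction of $y$ is thus a datum for $x$.
\end{proof}

\subsection{The cells}
Let $\lambda\colon X(I)\to P(I)$ send a point to the type of its reduced datum.

\begin{thm}\label{thm:cells}
\begin{enumerate}
\item For every $a\in\Wt(I)$, the fibres of $\lambda$ on $\Mb(I)\times\{a\}$ are the open cells of a regular CW-decomposition with face poset $P(I)$. The cell of $\sigma$ has dimension $\dim\sigma$.
\item Each set $\lambda^{-1}(P_{\leq\sigma})$ is closed in $X(I)$.
\item The maps $\lambda$ commute with relabelling and with operad composition.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma=(T,(c_v))$, and choose a starting position in each word $c_v$. With $D\subset\C$ the closed unit disc, the product
\[
B_\sigma=\prod_v\overline{c}_v\times D^{E(T)}
\]
is a closed ball of dimension $\dim\sigma$. A point $((\xi_v),(q_e))\in B_\sigma$ and weights $a\in\Wt(I)$ give a datum as follows. Write $q_e=t_e\exp(2\pi\sqrt{-1}\,\phi_e)$, and put $\phi_e=0$ for the leaves. Lay out the arcs of $\xi_v$ from $0\in S^1$, beginning at the chosen position and using the weights determined by $a$. Frame this cactus by $\gamma_{v,e}(0)=\phi_e$. When $q_e=0$ the choice of $\phi_e$ does not affect the equivalence class. Applying $g$ we get a map
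\[
\chi_\sigma\colon B_\sigma\times\Wt(I)\to X(I).
\]
It is continuous by Proposition \ref{prop:cont}, since every convergent sequence has a subsequence along which the angles $\phi_e$ also converge.

Consider a datum on $T$ whose words are the $c_v$ or faces of them. It determines $a$, the $\xi_v$ and the $t_e$. Each output circle can be rotated into the position just described in exactly one way, and this determines $\phi_e$ whenever $t_e>0$. So $B_\sigma\times\Wt(I)$ is in bijection with the equivalence classes of such data. By Proposition \ref{prop:bij}, and since inequivalent data on $T$ have inequivalent reductions, $\chi_\sigma$ is injective. Thus $\chi_\sigma(-,a)$ embeds the ball, and it maps the interior onto the set of points of type $\sigma$ and weights $a$.

By Lemma \ref{lem:comp}, boundary points of the ball have types smaller than $\sigma$. Conversely, if $\tau$ is obtained from $\sigma$ by one move, every point of type $\tau$ and weights $a$ lies in the image. This is clear for Move 1 and follows from the same lemma for Move 2. The image is closed, so it contains the closure of that cell too. By induction it is the union of the cells $\tau\leq\sigma$. This proves (1).

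It also shows that $\lambda^{-1}(P_{\leq\sigma})$ is the image of $\chi_\sigma$. This image is closed, because $B_\sigma$ is compact and $\chi_\sigma$ preserves the weights. This proves (2).

For (3), composing $(\Sigma,a)$ with $(\Sigma',b)$ at $i$ leaves $\omega$ unchanged on $\Sigma$ and multiplies it by $a_i$ on $\Sigma'$. The level sets do not change, so the types are grafted. Compatibility with relabelling is clear.
\end{proof}

\begin{es}
For $\Mb_{0,4}$ the trees with one vertex give a theta graph. Its vertices are the words $(1,2,3)$ and $(1,3,2)$, and its edges are $(2,1,2,3)$ and its two relabellings. The three binary trees give three discs, with coordinate $q_e$, whose centres are the nodal curves.
\end{es}

\section{A chain model for the Hypercommutative operad}\label{sec:model}

We now pass from $\Mb$ to the posets, and from the posets to the dual cells.

\subsection{A zig-zag of topological operads}
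Give a finite poset $Q$ the topology whose closed sets are the downward closed subsets, and let $|Q|$ be the realization of its nerve. Both constructions preserve finite products. Let $\mu\colon|Q|\to Q$ send the open simplex $\sigma_0<\dots<\sigma_k$ to $\sigma_k$. This map is natural in $Q$. We use two classical results.
\begin{itemize}
\item The map $\mu$ is a weak homotopy equivalence (McCord \cite[Theorem 2]{McCord}, with the opposite order convention).
\item If $Q$ is the face poset of a finite regular CW-complex $Z$, then barycentric subdivision gives a homeomorphism $|Q|\cong Z$ that carries $|Q_{\leq\sigma}|$ onto the closed cell $\sigma$ \cite[Chapter III]{LW}.
\end{itemize}

\begin{prop}\label{prop:zigzag}
The maps
\[
\Mb\longleftarrow\Mb\times\Wt\xrightarrow{\ \lambda\ }P\xleftarrow{\ \mu\ }|P|
\]
are weak equivalences of topological operads.
\end{prop}

\begin{proof}
The projection is a map of operads, and $\Wt(I)$ is contractible. The map $\mu$ is a map of operads by naturality, and a weak equivalence by McCord's theorem. By parts (2) and (3) of Theorem \ref{thm:cells}, $\lambda$ is a continuous map of operads. Fix $a\in\Wt(I)$. By part (1), subdivision identifies the restriction of $\lambda$ to $\Mb(I)\times\{a\}$ with $\mu$. The inclusion of this slice in $X(I)$ is a homotopy equivalence, so $\lambda$ is a weak equivalence.
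\end{proof}

\subsection{The operad of dual cells}
Let $N_*(Q)$ be the normalized chain complex of the nerve of $Q$, with basis the simplices $\sigma_0<\dots<\sigma_k$. The Eilenberg--Zilber shuffle map makes $N_*(P)$ a dg-operad. The natural map to the normalized singular chains $C_*(|P|)$ is a quasi-isomorphism of operads.

The \textbf{dual cell} of $\sigma\in P(I)$ is $\sigma^*=|P_{\geq\sigma}|$, regarded as a subset of $|P(I)|\cong\Mb(I)$. It is the cone on $|P_{>\sigma}|$, and has no simplices of dimension greater than $\cd\sigma$. A complete flag of faces of $\sigma$ is a simplex of $|P(I)|$ of dimension $\dim\sigma$, with link $|P_{>\sigma}|$. Computing the local homology of the manifold $\Mb(I)$ at an interior point of this simplex gives
\begin{equation}\label{eq:local}
H_j\bigl(|P_{\geq\sigma}|,|P_{>\sigma}|\bigr)\cong
\begin{cases}\Z&\text{if } j=\cd\sigma,\\ 0&\text{otherwise.}\end{cases}
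\end{equation}
A generator is represented by a unique simplicial chain $[\sigma^*]$, the fundamental chain of the dual cell. As usual for dual cells \cite[\S 64]{Munkres}, property \eqref{eq:local} is all that is needed to form their chain complex.

\begin{defn}
Let $C_*^{dual}(\Mb)(I)\subseteq N_*(P(I))$ be the span of the chains $[\sigma^*]$. It depends only on the poset, hence not on the weights.
\end{defn}

\begin{thm}\label{thm:model}
$C_*^{dual}(\Mb)$ is a dg-suboperad of $N_*(P)$, and it is joined to $C_*(\Mb)$ by a zig-zag of quasi-isomorphisms of operads.
\end{thm}

\begin{proof}
Let $F_p\subseteq N_*(P(I))$ be the subcomplex spanned by the simplices with $\cd\sigma_0\leq p$. It vanishes in degrees greater than $p$, and
\[
F_p/F_{p-1}=\bigoplus_{\cd\sigma=p}N_*(P_{\geq\sigma})/N_*(P_{>\sigma}).
\]
By \eqref{eq:local} the homology of this quotient is concentrated in degree $p$, where it equals
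\[
C_p^{dual}(\Mb)(I)=\{z\in F_p\cap N_p\mid\partial z\in F_{p-1}\}.
\]
This description shows that $C_*^{dual}(\Mb)(I)$ is a subcomplex. Its inclusion is a quasi-isomorphism on the graded pieces of a finite filtration, hence a quasi-isomorphism. The filtration is invariant under relabelling, and $F_p\circ_iF_q\subseteq F_{p+q}$ because codimension is additive. By the Leibniz rule we get a suboperad. With Proposition \ref{prop:zigzag}, the zig-zag is
\[
C_*^{dual}(\Mb)\longrightarrow C_*(|P|)\longrightarrow C_*(P)\longleftarrow C_*(\Mb\times\Wt)\longrightarrow C_*(\Mb).\qedhere
\]
\end{proof}

\section{Chain level Koszul duality}\label{sec:koszul}

It remains to identify the operad of dual cells. The \textbf{Koszul dual} $\mathbf{D}(\mathcal{O})$ of a dg-operad is the linear dual of its bar construction $B(\mathcal{O})$ \cite[Section 6.5]{LV}. The \textbf{suspension} is given by $(\Lambda\mathcal{O})(n)=s^{n-1}\mathcal{O}(n)\otimes\mathrm{sgn}_n$. We write $\Com$ for the operad that is $\Z$, in degree zero, in every arity.

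\begin{lem}\label{lem:basis}
The operad $A=\Lambda^2\mathbf{D}(\grav)$ has in arity $I$ a basis indexed by $P(I)$, with $\sigma$ in degree $\cd\sigma$, such that:
\begin{enumerate}
\item composition and relabelling of basis elements agree up to sign with those of $P$;
\item $d\sigma=\sum\pm\tau$, summed over the $\tau>\sigma$ with $\cd\tau=\cd\sigma-1$;
\item there is a map of dg-operads $\epsilon\colon A\to\Com$ that is $\pm1$ on every basis element of degree zero.
\end{enumerate}
\end{lem}

\begin{proof}
As a graded cooperad, $B(\grav)$ is cofree on the complexes $s^2C_*^{cell}(\Cc_n/S^1)$. So $A$ is, as a graded operad, free on the duals $c^\vee$ of the oriented cells. If $c$ has $n$ distinct letters, then $c^\vee$ has degree
\[
2(n-1)-(\dim c+2)=2n-4-\dim c.
\]
The symmetric group acts on these generators as on cellular cochains, since the two sign representations cancel. This gives the basis and (1).

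The bar differential applies the differential of $\grav$ at a vertex, or composes along an edge. By \eqref{eq:grav}, its terms are the moves that lower the dimension by one, each with coefficient $\pm1$. Different moves give different results. Dualizing gives (2).

By \eqref{eq:bound}, a generator of arity $n$ has degree at least $n-2$. So the only generator of degree zero is $(1,2)^\vee$, which is fixed by the transposition. Define a map of graded operads $\epsilon$ by sending it to $1$ and the other generators to $0$. We need only check that $\epsilon d$ vanishes on generators of degree one. Up to relabelling there is one of these, $c^\vee$ with $c=(2,1,2,3)$. Exchanging the letters $1$ and $3$ preserves this cell and swaps its two arcs labelled $2$, so it sends $c^\vee$ to $-c^\vee$. As $\epsilon d$ is equivariant, $\epsilon(dc^\vee)=-\epsilon(dc^\vee)$, and so this integer is zero.
\end{proof}

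\begin{thm}[chain level Koszul duality]\label{thm:koszul}
There is an isomorphism of dg-operads
\[
\mathbf{D}(\grav)\cong\Lambda^{-2}C_*^{dual}(\Mb).
\]
Moreover $[\sigma^*]\circ_i[\tau^*]=\pm[(\sigma\circ_i\tau)^*]$.
\end{thm}

\begin{proof}
For $z\in N_*(P_{>\sigma})$ let $\sigma*z$ be the cone on $z$, obtained by putting $\sigma$ in front of each simplex. If $z$ is a reduced cycle, then $\partial(\sigma*z)=z$. Define $f\colon A(I)\to N_*(P(I))$ by induction on the degree:
\[
f(\sigma)=
\begin{cases}
\epsilon(\sigma)\cdot(\sigma)&\text{if }\cd\sigma=0,\\
\sigma*f(d\sigma)&\text{if }\cd\sigma>0,
\end{cases}
\]
where $(\sigma)$ is the corresponding $0$-simplex. By induction and part (2) of Lemma \ref{lem:basis}, $f(\sigma)$ lies in $N_*(P_{\geq\sigma})$ and $f(d\sigma)$ lies in $N_*(P_{>\sigma})$. The latter is a reduced cycle, because $\epsilon d=0$ and $d^2=0$. So $f$ is a chain map, and it carries $\epsilon$ to the augmentation of $N_*(P)$.

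Unwinding the definition, $f(\sigma)$ is the sum of all simplices of $\sigma^*$ of dimension $\cd\sigma$, each with coefficient $\pm1$. Its boundary lies in $N_*(P_{>\sigma})$, so \eqref{eq:local} gives $f(\sigma)=\pm[\sigma^*]$. Hence $f$ is an isomorphism of complexes onto $C_*^{dual}(\Mb)(I)$.

To see that $f$ preserves composition, consider for basis elements $\sigma,\tau$ the chain
\[
z=f(\sigma\circ_i\tau)-f(\sigma)\circ_if(\tau).
\]
Grafting preserves the order, so $z$ is a chain of the cone $(\sigma\circ_i\tau)^*$. Its degree $\cd\sigma+\cd\tau$ is the dimension of that cone. If this degree is zero, $z$ has augmentation zero because $\epsilon$ is a map of operads. Otherwise $\partial z=0$, by the Leibniz rule and induction on the degree. A cone has no nonzero reduced cycle in its top degree, so $z=0$. The same argument applies to $f(\pi\sigma)-\pi f(\sigma)$ for a relabelling $\pi$.

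Thus $f\colon\Lambda^2\mathbf{D}(\grav)\to C_*^{dual}(\Mb)$ is an isomorphism of dg-operads, and we apply $\Lambda^{-2}$. The last assertion follows from part (1) of Lemma \ref{lem:basis}.
\end{proof}

\begin{oss}
The proof uses only the properties listed in Lemma \ref{lem:basis}, so they characterize $C_*^{dual}(\Mb)$ up to isomorphism. The operad with this name in \cite{RS} has them by its construction: its cells have the same labels and incidences, they are composed by grafting, and it carries the augmentation of cellular chains. The two operads therefore agree.
\end{oss}

\begin{oss}
The operad $|P|$ is cellular and weakly equivalent to $\Mb$, and its spaces are homeomorphic to the $\Mb_{0,n+1}$. We do not claim that the homeomorphisms respect composition, so this does not settle the conjecture of \cite{RS} that $\Mb$ itself is a cellular operad. Hoefel and Solomadin \cite{HS} prove a nonsymmetric version of that conjecture up to coherent homotopy.
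\end{oss}

\end{document}
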